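\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\leg}[1]{\Big(\frac{#1}{3}\Big)}

\title[Multilateral Rogers--Ramanujan identities in every rank]
{Multilateral identities of the Rogers--Ramanujan type in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schlosser's bilateral Rogers--Ramanujan identities evaluate a series with a
free parameter as a sum of two infinite products. We extend them from
$\mathrm A_1$ to $\mathrm A_{a-1}$ for every $a$; the number of products
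becomes $a$. We obtain multilateral extensions of the identities of Huang,
Jiang and Oblomkov for all coprime pairs, and of the $\mathrm A_2$ identities
of Andrews, Schilling and Warnaar and of Kanade and Russell for all moduli.
The latter answer a question of Schlosser. For arbitrary rank, level and
weight we prove a bilateral identity whose sum side runs over two-sided paths.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<|q|<1$. We use the notation of \cite{GR}: for $n\in\Z$,
\[
(x;q)_\infty=\prod_{j\ge0}(1-xq^j),\quad
(x;q)_n=\frac{(x;q)_\infty}{(xq^n;q)_\infty},\quad
\theta(x;q)=(x,q/x;q)_\infty,
\]
where several arguments indicate a product. In particular $1/(q;q)_n=0$ for
$n<0$. We also put $(x;1/q)_n=\prod_{0\le j<n}(1-xq^{-j})$ for $n\ge0$.

Schlosser \cite[Theorem~2.1]{S} proved that
\begin{equation}\label{sch}
\sum_{n=-\infty}^\infty\frac{q^{n^2}z^{2n}}{(zq;q)_n}
=\frac{(1/z;q)_\infty(q^5;q^5)_\infty}{(z^{-2},z^2q;q)_\infty}
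\big[\theta(z^5q^3;q^5)+z^{-1}\theta(z^5q^2;q^5)\big].
\end{equation}
At $z=1$ the terms with $n<0$ vanish, and the first Rogers--Ramanujan identity
remains. He gave similar extensions of the second identity and of all the
Andrews--Gordon identities \cite{An}. These results belong to the root system
$\mathrm A_1$. In \cite[Section~5]{S} he asked for analogues of higher rank,
in particular for the $\mathrm A_2$ identities, and suggested that more than
two products might be needed.

The unilateral theory has since grown considerably. The $\mathrm A_2$
identities of Andrews, Schilling and Warnaar \cite{ASW} were embedded in a
larger conjectural family by Kanade and Russell \cite{KR}, which Warnaar proved
\cite{W2}; see also \cite{CNTW,CDU,W1}. Huang, Jiang and Oblomkov \cite{HJO}
conjectured an identity of type $\mathrm A_{a-1}$ and modulus $a+b$ for all
coprime $1<a<b$. It was proved for $a=3$ by Lau and Ono \cite{LO}, and in
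general by Huang, Lau and Ono \cite{HLO}. On the bilateral side there are
further developments of the classical Bailey machinery \cite{DJK,LS} and
double-sum identities \cite{CX}. To our knowledge, none of the higher-rank
identities just listed has been extended in the manner of \eqref{sch}.

We give three such extensions. Theorem~\ref{thm:hjo} treats the
Huang--Jiang--Oblomkov identities, Theorem~\ref{thm:asw} the Kanade--Russell
family, and Theorem~\ref{thm:path} all ranks, levels and weights, with a
combinatorial sum side.

As in \cite{S}, we pass to bilateral series by Cauchy's method of shifting the
summation indices. This needs an identity with a free parameter, whereas the
finite identity of \cite{HLO} contains only an integer bound $N$. We create the
parameter by expanding at $q=\infty$ in powers of $q^{-N}$. Expansions of this
kind occur in the work of Garoufalidis and L\^e \cite{GL} on colored Jones
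polynomials, and Hughes \cite{Hu} has computed the leading terms at $q=\infty$
of the determinant for bounded cylindric partitions that we use.

The results are stated in Section~\ref{sec:main}. Theorems~\ref{thm:hjo} and
\ref{thm:path} are proved in Section~\ref{sec:all}, and Theorem~\ref{thm:asw}
in Section~\ref{sec:a2}. Section~\ref{sec:conc} describes what remains open.

\section{Main results and corollaries}\label{sec:main}

In all three theorems, removable singularities are filled in by continuity.

Let $1<a<b$ be coprime, and put
\[
K=a+b,\qquad \delta=\tfrac12(a-1)(b-1),\qquad f=ab-a-b.
\]
Let $\Gamma=a\Z_{\ge0}+b\Z_{\ge0}$ and $G=\Z_{\ge0}\setminus\Gamma$. The
elements of $G$ are the positive integers $f-\alpha a-\beta b$ with
$\alpha,\beta\ge0$, and each has one such representation. Define
\[
\Lambda=\{n\in\Z^G : n_g\le n_h\text{ whenever }h-g\in\Gamma\},
\]
so that $n_f$ is the largest coordinate of $n\in\Lambda$. Let $U(k)$ be $1$ for
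$0\le k<a$, $-1$ for $b\le k<K$, and $0$ otherwise, and put
$v_i=\sum_{k\le i}U(k)\ge0$. With all indices in $G$, set
\begin{gather*}
Q(n)=\sum_{g,h}U(h-g)n_gn_h,\qquad V(n)=\sum_gv_gn_g,\\
P(n)=\frac{\prod_{g>K}(q;q)_{n_g-n_{g-K}}}
{\prod_{g>a}(q;q)_{n_g-n_{g-a}}\prod_{g>b}(q;q)_{n_g-n_{g-b}}},\qquad
S(n;z)=\frac{q^{Q(n)}z^{V(n)}P(n)}{\prod_g(zq;q)_{n_g}^{U(g)}}.
\end{gather*}
For $n\ge0$, $S(n;1)$ is the summand of \cite{HJO}. Finally, let
$\langle m\rangle$ be the integer in $[0,K)$ with
$a\langle m\rangle\equiv m\pmod K$.

\begin{Theorem}\label{thm:hjo}
Let $z\notin\{0,q^{-1},q^{-2},\dots\}$. In
\[
Z_{a,b}(z;q):=\sum_{k=-\infty}^\infty
\Bigg(\sum_{n\in\Lambda,\ n_f=k}S(n;z)\Bigg)
\]
each inner sum converges absolutely, and so does the outer sum. We have
\begin{multline}\label{hjo}
Z_{a,b}(z;q)=\frac{(1/z;q)_\infty(q^K;q^K)_\infty^{a-1}}
{(z^{-a},z^aq;q)_\infty(q;q)_\infty^{a-2}}\\
\times\sum_{r=0}^{a-1}z^{r+1-a}
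\prod_{\substack{0\le s<a\\s\ne r}}\theta(z^Kq^{\langle r-s\rangle};q^K)
\prod_{\substack{0\le s<t<a\\s,t\ne r}}\theta(q^{\langle t-s\rangle};q^K).
\end{multline}
\end{Theorem}

The case $(a,b)=(2,3)$ is \eqref{sch}, and $(a,b)=(2,2r-1)$ is the case $i=r$
of Schlosser's multilateral Andrews--Gordon identities \cite[Theorem~4.6]{S}.
The first new case is $(a,b)=(3,4)$:
\begin{multline}\label{ex34}
\sum_{l=-\infty}^\infty\sum_{m,n\le l}
\frac{(zq;q)_l\,q^{l^2+m^2+n^2+mn-lm}z^{l+2m+3n}}
{(zq;q)_m(zq;q)_n(q;q)_{l-m}(q;q)_{l-n}}
=\frac{(1/z;q)_\infty(q^7;q^7)_\infty^2}{(q,z^{-3},z^3q;q)_\infty}\\
\times\big[\theta(z^7q^3,z^7q^5,q^2;q^7)+z^{-1}\theta(z^7q^2,z^7q^5,q^3;q^7)\\
+z^{-2}\theta(z^7q^2,z^7q^4,q^2;q^7)\big].
\end{multline}

\begin{Remark}
At $z=1$ the $a$ products coincide and \eqref{hjo} becomes the identity of
\cite{HJO,HLO}. Indeed, each $g\in G$ with $b<g<K$ has $n_g\ge n_{g-b}$ and
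$n_g\ge n_{g\bmod a}$, and the pairs $\{g-b,\,g\bmod a\}$ are the edges of a
path on $\{1,\dots,a-1\}$. So if $n$ has a negative coordinate, the factors
$(zq;q)_{n_g}^{-U(g)}$ contribute more zeros than poles at $z=1$.
\end{Remark}

If $z^K=q^{-\langle-1\rangle}$, the factor with $s=r+1$ annihilates every term
with $r<a-1$. This gives single products in every rank, extending the
modulus $25$ identities of \cite{S}.

\begin{Corollary}[Multilateral modulus $K^2$ identities]
With $e=\langle-1\rangle$,
\begin{multline*}
Z_{a,b}(q^{-e};q^K)=
\frac{(q^e;q^K)_\infty(q^{K^2};q^{K^2})_\infty^{a-1}}
{\theta(q^{ae};q^K)\,(q^K;q^K)_\infty^{a-2}}\\
\times\prod_{s=1}^{a-1}\theta(q^{K(\langle s\rangle-e)};q^{K^2})\,
\theta(q^{K\langle s\rangle};q^{K^2})^{a-1-s}.
\end{multline*}
\end{Corollary}

We turn to the $\mathrm A_2$ family. Let $\omega=e^{2\pi\mathrm i/3}$. For
$n,m\in\Z$ with $n+m\ge-1$, put
\begin{gather*}
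g_1(n,m)=\frac1{(zq;q)_n(q/z;q)_m(q;q)_{n+m+1}},\\
g_{-1}(n,m)=q^{2nm}z^{2m-2n}g_1(n,m),\\
g_0(n,m)=\frac{(\omega q,\omega^2q;q)_{n+m}}
{(z^3q^3;q^3)_n(z^{-3}q^3;q^3)_m(q;q)_{n+m+1}},
\end{gather*}
and let all three be $0$ for $n+m<-1$.

\begin{Theorem}\label{thm:asw}
Let $k\ge1$, $0\le s,t\le k$, $\tau\in\{-1,0,1\}$ and $K=3k+3+\tau$. For every
$z\ne0$ at which the summands are finite,
\begin{multline}\label{asw}
\sum_{\substack{n_1\ge\dots\ge n_k>-\infty\\m_1\ge\dots\ge m_k>-\infty}}
(1-q^{n_s+m_t+1})\,g_\tau(n_k,m_k)\,z^{3\sum_i(n_i-m_i)}\\
\times\frac{q^{\sum_i(n_i^2-n_im_i+m_i^2)+\sum_{i>s}n_i+\sum_{i>t}m_i}}
{\prod_{i<k}(q;q)_{n_i-n_{i+1}}(q;q)_{m_i-m_{i+1}}}\\
=\frac{(q^K;q^K)_\infty^2}{(z^\tau+1+z^{-\tau})(q,z^3q,z^{-3}q;q)_\infty}
\Big[\theta(z^{-K}q^{s+1},z^Kq^{t+1},q^{s+t+2};q^K)\\
+z^{3s+3-K}\theta(z^Kq^{s+1},q^{t+1},z^Kq^{s+t+2};q^K)\\
+z^{K-3t-3}\theta(q^{s+1},z^{-K}q^{t+1},z^{-K}q^{s+t+2};q^K)\Big],
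\end{multline}
where $q^{n_0}=q^{m_0}:=0$. The series converges absolutely.
\end{Theorem}

At $z=1$ this is the Kanade--Russell identity \cite[Theorem~1.2]{W2}, whose
case $s=t$ goes back to \cite{ASW}. For $s=t$ and $z^K=q^{s+1}$, the first and
third products vanish.

\begin{Corollary}
Let $s=t=d-1$ with $3d\ne K$. After the substitution $(q,z)\mapsto(q^K,q^d)$,
the series in \eqref{asw} equals
\[
\frac{q^{d(3d-K)}(q^{K^2};q^{K^2})_\infty^2\,
\theta(q^{Kd},q^{2Kd},q^{3Kd};q^{K^2})}
{(q^{\tau d}+1+q^{-\tau d})(q^K,q^{K+3d},q^{K-3d};q^K)_\infty}.
\]
For $k=s=t=\tau=1$ this gives
\[
\sum_{n,m=-\infty}^\infty\frac{q^{7(n^2-nm+m^2)+6(n-m)}}
{(q^2;q^7)_{n+1}(q^5;q^7)_m(q^7;q^7)_{n+m}}
=\frac{(q^{49};q^{49})_\infty}{(q,q^6;q^7)_\infty}.
\]
\end{Corollary}

For the last theorem let $a\ge2$ and $b\ge1$ be arbitrary, and $K=a+b$. A
\emph{shape} is a strictly decreasing sequence of integers $x=(x_i)_{i\in\Z}$
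with $x_{i+a}=x_i-K$. Its \emph{profile} is $c_i=x_i-x_{i+1}-1$. Let
$\mathcal C$ be the finite set of shapes modulo addition of a constant. Via
profiles, $\mathcal C$ is the set of dominant integral weights of level $b$ of
$\mathrm A_{a-1}^{(1)}$. Put
\begin{gather*}
\epsilon_j=\sum_{j<l<j+a}(x_j-x_l),\qquad H=(a-1)b,\qquad D=H+\binom a2,\\
\Theta_x(z)=(q^K;q^K)_\infty^{a-1}\sum_{j=1}^az^{\epsilon_j}
\prod_{j<l<j+a}\!\theta(z^Kq^{x_j-x_l};q^K)
\prod_{j<i<l<j+a}\!\theta(q^{x_i-x_l};q^K),\\
h(x,y)=a\max_i(x_i-y_i)-\sum_{i=1}^a(x_i-y_i).
\end{gather*}
A \emph{path to $x$} is a sequence $(y^{(j)})_{j\in\Z}$ in $\mathcal C$ such
that $y^{(j)}=x$ for all large $j$, and $h_j:=h(y^{(j+1)},y^{(j)})$ equals $H$
for all sufficiently negative $j$. We shall see that always $0\le h_j\le H$.

\begin{Theorem}\label{thm:path}
For all $a\ge2$, $b\ge1$, $x\in\mathcal C$ and $z\ne0$,
\begin{equation}\label{path}
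\sum_{\text{paths to }x}\ \prod_{j\ge1}(zq^j)^{h_j}\prod_{j\le0}(zq^j)^{h_j-H}
=\frac{z^{-D}\,\theta(z^{-a};q^a)}{\theta(z^{-a};q)\,(q;q)_\infty^{a-1}}\,
\Theta_x(z).
\end{equation}
The series converges absolutely.
\end{Theorem}

At $z=1$ the two halves of a path decouple. The half with $j\ge1$ is the known
path model for cylindric partitions \cite{FW,KOS,T}, and $\Theta_x(1)$ is
$a(q;q)_\infty^a$ times Borodin's product \cite{Bo}. For $(a,b)=(2,1)$,
\eqref{path} is the quintuple product identity. For $a=2$ and odd $K\ge5$, the
functions $\Theta_x$ give, up to powers of $z$, the sums of two products in
\cite[Theorem~4.6]{S} for all $i$. Comparing with \eqref{zfinal} below gives a
combinatorial reading of Theorem~\ref{thm:hjo}.

\begin{Corollary}
For coprime $1<a<b$, the series
$z^{-\delta}\theta(z^{-a};q^a)Z_{a,b}(z;q)/(q,1/z;q)_\infty$ is the generating
function \eqref{path} of the paths to $x_i=-\lfloor iK/a\rfloor$. In particular
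its coefficients are nonnegative integers.
\end{Corollary}

\section{Derivations of the results in arbitrary rank}\label{sec:all}

From now on $(x)_n$ means $(x;q)_n$.

Let $F_x(N)$ be the generating function, by size, of the cylindric partitions
with the profile of $x$ and entries at most $N$. These correspond to chains of
shapes $x\le x^{(N)}\le\dots\le x^{(1)}$, where row $i$ has $x^{(j)}_i-x_i$
entries that are at least $j$. Sorting by $x^{(N)}$ gives (cf.\ \cite{KOS})
\begin{equation}\label{rec}
(1-q^{aN})F_x(N)=\sum_{y\in\mathcal C}q^{Nh(x,y)}F_y(N-1).
\end{equation}

Let $\mathcal L=\{\lambda\in\Z^a:\sum_i\lambda_i=0\}$. Let $\chi(\lambda)$ be
the sign of $i\mapsto i-\lambda_i$ if this map permutes $\Z/a\Z$, and $0$
otherwise. For $x\in\Z^a$ put
\[
E_x(\lambda)=\sum_{i=1}^a\Big(\frac K{2a}\lambda_i(\lambda_i-2i)-x_i\lambda_i\Big).
\]
We need two classical results. The first is the determinant formula of Gessel
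and Krattenthaler \cite[Theorem~2]{GK} (see \cite{FW} or
\cite[Section~2]{CNTW} for this limiting case), which in expanded form reads
\begin{equation}\label{gk}
F_x(N)=\sum_{\lambda\in\mathcal L}
\frac{\chi(\lambda)q^{E_x(\lambda)}}{\prod_{i=1}^a(q)_{N-\lambda_i}}.
\end{equation}
The second is Macdonald's identity \cite{M} for $\mathrm A^{(1)}_{a-1}$:
\begin{equation}\label{mac}
\sum_{\lambda\in\mathcal L}\chi(\lambda)q^{E_0(\lambda)}
\prod_{i=1}^aX_i^{\lambda_i}
=(q^K;q^K)_\infty^{a-1}\prod_{1\le i<l\le a}\theta(X_l/X_i;q^K).
\end{equation}

For the moment let $q$ be an indeterminate, and let $\deg$ be the degree in
$q$ on $\Q((q^{-1}))$. Given a sequence $\varphi_N$ in this field and
$\phi=\sum_i\phi^{[i]}u^i\in\Q(q)((u))$, write $\varphi_N\sim\phi(u)$ if, for
every $k$,
\[
\deg\Big(\varphi_N-\sum_{i<k}\phi^{[i]}q^{-iN}\Big)\le-kN+O(1)
\qquad(N\to\infty).
\]
A sequence has at most one such expansion. Expansions can be added and
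multiplied, and $\varphi_N\sim\phi(u)$ implies $\varphi_{N-1}\sim\phi(qu)$.

We use the following criterion. Let $\phi=\sum_\iota\phi_\iota$ be a formally
convergent sum of Laurent polynomials in $u$. Suppose that the indices have
sizes $s(\iota)\in\Z_{\ge0}$, with finitely many of each size. Let $I_N$ be
finite sets that contain any given $\iota$ for large $N$. If, for constants
$C$ and $\eta>0$,
\begin{equation}\label{crit}
\deg\phi_\iota(q^{-N})\le(C-\eta s(\iota))N\qquad(N\ge1,\ \iota\in I_N),
\end{equation}
then $\sum_{\iota\in I_N}\phi_\iota(q^{-N})\sim\phi(u)$. Indeed, for a given
$k$ all terms of large size can be discarded on both sides.

Define
\[
B_x(u)=\sum_{j=1}^a\sum_{\mu\in\mathcal L}\chi(\mu)q^{E_x(\mu)}
u^{K\mu_j-\epsilon_j}\frac{(u^{-a};1/q)_{\mu_j}}{\prod_{i\ne j}(q)_{-\mu_i}},
\]
where $\mu_i\le0$ for $i\ne j$, and hence $\mu_j\ge0$. The term $(j,\mu)$ has
order at least $b\mu_j-\epsilon_j$ in $u$.

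\begin{Lemma}\label{lem:B}
\textup{(i)} We have
\[
\varphi_x(N):=(-1)^{(a-1)N}q^{-K(a-1)\binom N2}(q)_{aN}F_x(N)\sim B_x(u).
\]
\textup{(ii)} For $0<|q|<1$, $B_x(u)$ converges for all $u\ne0$. For
$z^a\notin q^{\Z}\cup\{0\}$ and $N\in\Z$, put
\[
\mathcal B_x(N)=(-1)^{(a-1)N}\Big(z^Nq^{\binom N2}\Big)^{K(a-1)}
\frac{B_x(z^{-1}q^{-N})}{(z^aq)_{aN}}.
\]
Then, locally uniformly in $z$,
\[
\mathcal B_x(N)=\frac{\Theta_x(z)}{(z^aq)_\infty(q)_\infty^{a-1}}+O(|q|^N)
\qquad(N\to+\infty).
\]
\end{Lemma}

\begin{proof}
Let $\one=(1,\dots,1)$, let $\mathbf e_j$ be the $j$th unit vector, and put
$\lambda=\mu+N(\one-a\mathbf e_j)$. Since
$\epsilon_j=K(j-1)+ax_j-\sum_{i=1}^ax_i$, we have
\begin{equation}\label{shift}
\begin{gathered}
\chi(\lambda)=(-1)^{(a-1)N}\chi(\mu),\\
E_x(\lambda)=E_x(\mu)+K(a-1)\binom N2+N(\epsilon_j-K\mu_j).
\end{gathered}
\end{equation}

(i) In a nonzero term of \eqref{gk}, the integers $k_i=N-\lambda_i$ are
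nonnegative with sum $aN$. Let $j$ be the first index at which $k_i$ is
largest, so that $\mu_j=aN-k_j$. By \eqref{shift}, the corresponding term of
$\varphi_x(N)$ is the term $(j,\mu)$ of $B_x(q^{-N})$. As
$\deg(q)_k=\binom{k+1}2$ and $\sum_ik_i^2\le aNk_j$, its degree is
\[
\frac b{2a}\Big(\sum_ik_i^2-a^2N^2\Big)+O(N)\le-\frac b2N\mu_j+O(N),
\]
uniformly in $\lambda$. This is \eqref{crit} with size $\mu_j$.

(ii) Locally uniformly in $u$, the term $(j,\mu)$ is at most
$C^{1+|\mu|}|q|^{b|\mu|^2/2a}$ in absolute value, where $|\mu|$ is the
Euclidean norm. This gives convergence. By \eqref{shift},
$(z^aq)_\infty(q)_\infty^{a-1}\mathcal B_x(N)$ is the value at $w=q^N$ of
\[
\sum_{j=1}^az^{\epsilon_j}\sum_{\lambda\in\mathcal L}
\chi(\lambda)q^{E_x(\lambda)}z^{-K\lambda_j}
(z^awq^{1-\lambda_j})_\infty\prod_{i\ne j}(wq^{1-\lambda_i})_\infty.
\]
For bounded $w$, the infinite products together are at most
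$C^{1+|\lambda|}|q|^{-|\lambda|^2/2}$. Since $K>a$, the series is entire in
$w$. At $w=0$, apply \eqref{mac} with $X_i=q^{-x_i}$ for $i\ne j$ and
$X_j=q^{-x_j}z^{-K}$, and use $\theta(y;q^K)=\theta(q^K/y;q^K)$. The result is
$\Theta_x(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
If $x_i-y_i$ is largest at $i=j$, then
\[
h(x,y)=\sum_{i=1}^{a-1}\big((x_j-x_{j+i})-(y_j-y_{j+i})\big),
\]
and each summand is at most $(b+i)-i=b$. Hence $0\le h\le H$. Equality $h=H$
holds exactly when, for some $j$, the profile of $x$ has $c_j=b$ and that of
$y$ has $c_{j-1}=b$. Call a shape \emph{extreme} if some $c_j$ equals $b$.
Similarly $\epsilon_j\le D$, with equality exactly when $c_j=b$.

Multiply \eqref{rec} by $(q)_{aN}/(1-q^{aN})$ and take expansions.
Lemma~\ref{lem:B}(i) gives
\[
B_x(u)=q^D(u^aq)_{a-1}\sum_{y\in\mathcal C}u^{H-h(x,y)}B_y(qu).
\]
Now let $0<|q|<1$, and put
$\Psi_x(u)=u^DB_x(u)(u^a;q^a)_\infty/(u^a)_\infty$. Then
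\[
\Psi(u)=M(u)\Psi(qu),\qquad M(u)=\big(u^{H-h(x,y)}\big)_{x,y\in\mathcal C}.
\]
The vector $\Psi$ is holomorphic at $0$, and $\Psi_x(0)$ is $1$ for extreme
$x$ and $0$ otherwise. The matrix $M(0)$ permutes the extreme shapes and is
zero elsewhere. So the products $M(u)M(qu)\cdots M(q^Tu)$ are bounded as
$T\to\infty$, and $\Psi(u)=\lim_TM(u)\cdots M(q^Tu)\Psi(0)$. That is,
\[
\Psi_x(u)=\sum\prod_{t\ge0}(uq^t)^{H-h(y_t,y_{t+1})},
\]
summed over all sequences $x=y_0,y_1,\dots$ with $h(y_t,y_{t+1})=H$ for large
$t$. Replacing $u,q$ by $|u|,|q|$ shows that this converges absolutely.

Take $u=z^{-1}q^{-N}$ with $N\ge0$, and $y_t=y^{(N+1-t)}$. The part of the sum
in \eqref{path} with $y^{(j)}=x$ for all $j>N$ is then
\[
z^{HN}q^{H\binom{N+1}2}\Psi_x(u)
=z^{-D}\frac{(z^aq^a;q^a)_N(z^{-a};q^a)_\infty}{(z^{-a})_\infty}\,
\mathcal B_x(N).
\]
Here we used
\begin{equation}\label{flip}
(y^{-1}q^{-n};q)_\infty=(-y)^{-n}q^{-\binom{n+1}2}(yq;q)_n(1/y;q)_\infty
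\end{equation}
in the bases $q$ and $q^a$. Let $N\to\infty$ and apply Lemma~\ref{lem:B}(ii).
For positive $q$ and $z$ the convergence is monotone. This yields absolute
convergence, and \eqref{path} follows for $z^a\notin q^{\Z}$, hence for all
$z\ne0$.
\end{proof}

For the rest of this section $1<a<b$ are coprime and
$x_i=-\lfloor iK/a\rfloor$. The finite identity of Huang, Lau and Ono
\cite[Theorem~1.1]{HLO} states that, for $N\ge0$,
\begin{equation}\label{hlo}
\sum_{n\in\Lambda,\ n\ge0}\frac{S(n;1)}{(q)_{N-n_f}}=F_x(N).
\end{equation}

Let $\mathcal M=\{m\in\Z_{\ge0}^G:-m\in\Lambda\}$. For $m\in\mathcal M$ put
$m_i=0$ if $i\notin G$, and $\|m\|=\max_gm_g$. Then $m_i\le m_{i-a}$ for
$i\ge a$ and $m_i\le m_{i-b}$ for $i\ge b$. In particular the maximum is
attained at some $g<a$. Define
\[
A_m(u)=\frac{q^{Q(m)}u^{V(m)}P(-m)}{(q)_{m_f}}
\prod_{g\in G}(1/u;1/q)_{m_g}^{U(g)}.
\]

\begin{Lemma}\label{lem:A}
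Let $m\in\mathcal M$.
\begin{enumerate}
\item[(i)] For $N\in\Z$,
\[
\frac{S(N\one-m;z)}{(q)_{m_f}}
=\frac{q^{\delta N^2}z^{2\delta N}}{(zq)_N}A_m(z^{-1}q^{-N}).
\]
\item[(ii)] $A_m(u)$ is a polynomial in $u$ divisible by $u^{\|m\|}$.
\item[(iii)] If $\|m\|\le N$, then $\deg A_m(q^{-N})\le-N\|m\|+O(N)$,
uniformly in $m$.
\item[(iv)] For fixed $0<|q|<1$ and bounded $u$, there are $C,\eta>0$ with
$|A_m(u)|\le C|q|^{\eta\|m\|^2}$ for all $m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) From
\[
\sum_kU(k)t^k=\frac{(1-t^a)(1-t^b)}{1-t},\qquad
\sum_{\gamma\in\Gamma}t^\gamma=\frac{1-t^{ab}}{(1-t^a)(1-t^b)}
\]
we get $\sum_{\gamma\in\Gamma}U(i-\gamma)=1$ for $0\le i<ab$. Since
$U(-k)=-U(K-1+k)$, it follows that
$\sum_{\gamma\in\Gamma}(U(g-\gamma)+U(\gamma-g))=0$ for $g\in G$. Hence
\[
\sum_{h\in G}\big(U(g-h)+U(h-g)\big)=\sum_{h\ge0}\big(U(g-h)+U(h-g)\big)=v_g.
\]
The $v_i$ vanish for $i>K-2$ and sum to $ab$. Those with $a\mid i$ sum to $b$,
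and $v_b=a-1$. So $V(\one)=2\delta$, and
$Q(N\one-m)=\delta N^2-NV(m)+Q(m)$. Now use
$(zq)_{N-m_g}=(zq)_N/(zq^N;1/q)_{m_g}$ and
$\sum_{g\in G}U(g)=(a-1)-(a-2)=1$.

(ii) If $U(g)=-1$, then $(1/u;1/q)_{m_g}$ divides the factor belonging to
$g-b$, for which $U(g-b)=1$. So $A_m$ is a Laurent polynomial. Its order is at
least $\sum_g(v_g-U(g))m_g=\sum_gv_{g-1}m_g\ge\|m\|$.

(iii) Up to $O(N)$, the degree is $-N\sum_gv_{g-1}m_g+Q(m)+R(m)$, where
\begin{multline*}
2R(m)=-m_f^2-\sum_gU(g)m_g^2+\sum_{g>K}(m_{g-K}-m_g)^2\\
-\sum_{g>a}(m_{g-a}-m_g)^2-\sum_{g>b}(m_{g-b}-m_g)^2
\end{multline*}
and $g$ runs over $G$. For $g\ne f$, at least one of $g+a$, $g+b$ lies in $G$,
and both do exactly when $g+K$ does. So every $m_g^2$ has coefficient $-2$,
and
\[
R(m)=\sum_gm_g(m_{g-a}+m_{g-b}-m_g-m_{g-K}).
\]
Therefore $Q(m)+R(m)=\sum_{g,h}U(g-1-h)m_gm_h$. Put $\hat n_i=N-m_i$ for
$i\ge0$ and $\hat n_i=0$ for $i<0$. Up to $O(N)$, the degree is
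\[
-\sum_gm_g\sum_iU(g-1-i)\hat n_i
=-\sum_gm_g\sum_{i=g-b}^{g-1}(\hat n_i-\hat n_{i-a}).
\]
All the differences are nonnegative. For $g<a$ the inner sum contains the term
$i=0$, which equals $N$.

(iv) Pairing factors as in (ii), we get
$|A_m(u)|\le C^{1+\|m\|}|q|^{\tilde Q(m)}$ with
$\tilde Q(m)=Q(m)-\frac12\sum_gU(g)m_g^2$. By homogeneity and compactness, it
suffices to show that $\tilde Q$ is positive on the nonzero vectors of the real
cone spanned by $\mathcal M$. Comparing coefficients gives
\[
2Q(m)=\sum_{\substack{i,j\ge0\\-a<j-i<b}}(m_i-m_{i-a})(m_j-m_{j-b}).
\]
The terms with $i<a$ or $j<b$ telescope to
\[
\sum_{i<a}m_i\sum_{k=i}^{i+b-1}m_k+\sum_{j<b}m_j\sum_{k=j}^{j+a-1}m_k
-\sum_{i<a}m_i\sum_{k<b}m_k\ \ge\ \sum_{j<b}m_j^2.
\]
For the inequality, note that the first and third sums together are at least
$-\sum_{k<i<a}m_im_k$, and these products also occur in the second sum. The
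remaining terms are products of two nonpositive numbers. Keeping only those
indexed by $(i+a,i+b)$ with $0<i<a$, we obtain
\[
2\tilde Q(m)\ge\sum_{a\le j<K}m_j^2+\sum_{0<i<a}(m_i-m_{i+a})(m_i-m_{i+b}).
\]
If the right-hand side vanishes, then $m_j=0$ for $a\le j<K$. Then $m_i=0$ for
$i<a$, and so $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hjo}]
Put $A(u)=\sum_{m\in\mathcal M}A_m(u)$ and $\kappa=(a-1)(K+1)/2$, and write
$p=1/q$. By \eqref{hlo} and Lemma~\ref{lem:A}(i),
\[
\sum_{\|m\|\le N}A_m(q^{-N})=q^{-\delta N^2}(q)_NF_x(N)
=q^{-\kappa N}\frac{(p^{aN+1};p)_\infty}{(p^{N+1};p)_\infty}\,\varphi_x(N).
\]
By Lemma~\ref{lem:A}(ii),(iii) and \eqref{crit}, the left-hand side has the
expansion $A(u)$. Euler's series give
\[
(pu;p)_\infty=\sum_{k\ge0}\frac{u^k}{(q)_k},\qquad
\frac1{(pu;p)_\infty}=\sum_{k\ge0}\frac{(-u)^kq^{\binom k2}}{(q)_k}.
\]
For $|q|<1$ the right-hand sides are the Taylor series of $1/(u)_\infty$ and
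$(u)_\infty$. Lemma~\ref{lem:B}(i) and the uniqueness of expansions now yield
\begin{equation}\label{nonterm}
A(u)=u^\kappa\frac{(u)_\infty}{(u^a)_\infty}B_x(u).
\end{equation}
This is an identity of formal series whose coefficients have poles only at
$q=0$ and at roots of unity. By Lemmas~\ref{lem:B}(ii) and \ref{lem:A}(iv), it
holds for $0<|q|<1$ as an identity of meromorphic functions of $u$.

Assume that $z^a\notin q^{\Z}$, and let $T_k$ be the inner sum in $Z_{a,b}$. By
Lemma~\ref{lem:A}(i),(iv), it converges absolutely, and $T_k\to0$ as
$k\to-\infty$. Put $u=z^{-1}q^{-N}$ in \eqref{nonterm} and use \eqref{flip}.
For all $N\in\Z$ we get
\[
\mathcal A(N):=\sum_{j\ge0}\frac{T_{N-j}}{(q)_j}
=\frac{q^{\delta N^2}z^{2\delta N}}{(zq)_N}A(u)
=z^{-\kappa}\frac{(1/z)_\infty}{(z^{-a})_\infty}\,\mathcal B_x(N).
\]
The third expression decays faster than exponentially as $N\to-\infty$, since
$\delta\ge1$. The last one equals its limit $\mathcal A(\infty)$ up to
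$O(|q|^N)$ as $N\to+\infty$. Hence
\[
\Delta(N):=\mathcal A(N)-\mathcal A(N-1)=\sum_{j\ge0}\frac{q^jT_{N-j}}{(q)_j}
\]
is absolutely summable over $\Z$, with sum $\mathcal A(\infty)$. Inverting by
Euler's series gives
\[
T_k=\sum_{j\ge0}\frac{(-1)^jq^{\binom{j+1}2}}{(q)_j}\Delta(k-j).
\]
So $\sum_k|T_k|<\infty$ and $\sum_kT_k=(q)_\infty\mathcal A(\infty)$, that is,
\begin{equation}\label{zfinal}
Z_{a,b}(z;q)=\frac{z^{-\kappa}(1/z)_\infty\,\Theta_x(z)}
{(z^{-a},z^aq)_\infty(q)_\infty^{a-2}}.
\end{equation}
All estimates are locally uniform in $z$, and each $T_k$ is holomorphic outside
$\{0,q^{-1},q^{-2},\dots\}$. The maximum principle therefore removes the
assumption $z^a\notin q^{\Z}$.

Finally, let $r_j$ be the least nonnegative residue of $jK$ modulo $a$, so that
$ax_j=r_j-jK$. Then $\epsilon_j-\kappa=r_j+1-a$, and
$x_i-x_l=\langle r_i-r_l\rangle$ for $i<l<i+a$. This turns \eqref{zfinal} into
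\eqref{hjo}.
\end{proof}

\section{Derivation of the $\mathrm A_2$ identities}\label{sec:a2}

We combine a known kernel with a new bilateral initial identity. The
$\mathrm A_2$ Bailey lemma (\cite{ASW}; see also \cite{FFJMM} and
\cite[Section~4]{W2}) states that
\[
\Phi_{n,m}=\frac{(XYq)_{n+m}}{(q,Xq,XYq)_n(q,Yq,XYq)_m}
\]
satisfies
\[
\Phi_{n,m}=\sum_{i,j\ge0}
\frac{X^iY^jq^{i^2-ij+j^2}}{(q)_{n-i}(q)_{m-j}}\,\Phi_{i,j}.
\]
Let $X=\xi_1/\xi_2$, $Y=\xi_2/\xi_3$ and $\nu=(s+t+2,t+1,0)$. Warnaar
\cite[Corollary~1.5]{W2} proved that
\begin{multline}\label{war}
\sum_{n,m}(1-XYq^{n_s+m_t-1})\,q^{-\sum_{i\le s}n_i-\sum_{i\le t}m_i}
\prod_{i\ge1}\frac{X^{n_i}Y^{m_i}q^{n_i^2-n_im_i+m_i^2}}
{(q)_{n_i-n_{i+1}}(q)_{m_i-m_{i+1}}}\\
=\frac{\det_{1\le i,j\le3}\big(\xi_i^{\nu_i-\nu_j}\big)}{(X,Y,XY)_\infty},
\end{multline}
where $n$ and $m$ run over all partitions. Iterating the Bailey lemma shows
that the sum over the parts with index $i>k$ replaces
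$1/((q)_{n_k-n_{k+1}}(q)_{m_k-m_{k+1}})$ and all later factors by
$\Phi_{n_k,m_k}$. After multiplication by $(Xq,Yq,XYq)_\infty$, the resulting
$2k$-fold sum is entire in $X$ and $Y$, so we may specialize freely.

Assume that $z^3\notin q^{\Z}$. For integers $\alpha,\beta$ put
\begin{gather*}
\xi=(zq^{\alpha+1},z^{-2}q^{\beta-\alpha},zq^{-\beta-1}),\\
w=q^{(\alpha^2-\alpha\beta+\beta^2+\alpha+\beta)/3}z^{\alpha-\beta},\qquad
\psi=\leg{1-\alpha-\beta},
\end{gather*}
where $\psi$ is a Legendre symbol. The exponent of $q$ in $w$ is an integer
whenever $\psi\ne0$. For $\alpha+\beta\ge-1$, $n\ge\alpha$ and $m\ge\beta$,
define
\begin{multline*}
J_{\alpha,\beta}(n,m)=\frac{(q)_{n+m+2}}
{(q)_{n-\alpha}(q)_{m-\beta}(q)_{n+\beta+2}(q)_{m+\alpha+2}}\\
\times\frac1{(z^3q)_{n+\alpha-\beta+1}(z^{-3}q)_{m+\beta-\alpha+1}},
\end{multline*}
and let $J_{\alpha,\beta}(n,m)=0$ for the other $(n,m)$. Then
\[
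(Xq,Yq,XYq)_\infty\Phi_{n-\alpha,m-\beta}
=(q,z^3q,z^{-3}q)_\infty J_{\alpha,\beta}(n,m).
\]
Write $\mathcal T[g]$ for the left-hand side of \eqref{asw} with a function $g$
in place of $g_\tau$. Shifting all $n_i$ by $\alpha$ and all $m_i$ by $\beta$
in the $2k$-fold form of \eqref{war} gives
\begin{equation}\label{kernel}
\mathcal T[J_{\alpha,\beta}]=
\frac{w^{3k}q^{-s\alpha-t\beta}\det\big(\xi_i^{\nu_i-\nu_j}\big)}
{(1-X)(1-Y)(1-XY)(q,z^3q,z^{-3}q)_\infty}.
\end{equation}

\begin{Lemma}\label{lem:seed}
For $n,m\in\Z$ and $\tau\in\{-1,0,1\}$,
\begin{multline}\label{seed}
(z^\tau+1+z^{-\tau})\,g_\tau(n,m)\\
=\sum_{\alpha+\beta\ge-1}\psi\,w^{3+\tau}q^{-\alpha-\beta}
(1-X)(1-Y)(1-XY)\,J_{\alpha,\beta}(n,m).
\end{multline}
\end{Lemma}

\begin{proof}
Put $M=n+m+2$. Both sides vanish if $M\le0$, so let $M\ge1$. Put $N=n+1$,
$u=z^{-1}q^{-N}$, $i=n-\alpha$ and $j=n+\beta+2$. The sum then runs over
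$0\le i<j\le M$. With $e=3N-i-j$ and $y=z^3q^e$ we have $X=yq^{-i}$,
$Y=q^j/y$, and
\begin{gather*}
w=z^{2N}q^{N^2}u^{i+j}q^{(i^2+ij+j^2-1)/3},\\
J_{\alpha,\beta}(n,m)=\qbin Mi\qbin Mj
\frac{(1-z^{-3})(-z^{-3})^eq^{-\binom{e+1}2}}{(q)_M(1/y)_{M+1}},
\end{gather*}
where $\qbin Mi$ is the $q$-binomial coefficient. So the right-hand side of
\eqref{seed} equals
\begin{equation}\label{pre}
\frac{(-1)^N(1-z^{-3})z^{(2\tau-3)N}q^{(3+\tau)N^2-\binom{3N+1}2+1}}
{u^3(q)_M}\,R(u),
\end{equation}
where, with $\gamma_i=(-1)^iq^{\binom i2}\qbin Mi$,
\[
R(u)=\sum_{0\le i<j\le M}\leg{j-i}(q^i-q^j)\gamma_i\gamma_j\,
\frac{u^{\tau(i+j)}q^{\tau(i^2+ij+j^2-1)/3-i-j}}
{\prod_{0\le l\le M,\ l\ne i,j}(1-u^3q^{i+j+l})}.
\]

We determine $R$ from its poles. The nonzero poles are simple and lie at points
$u=\zeta q^{-d/3}$ with $\zeta^3=1$ and $d=i+j+l$. Fix such a point and a set
$\{i,j,l\}$ with sum $d$. Using
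$\prod_{l'\ne l}(1-q^{l'-l})^{-1}=q^l\gamma_l/(q)_M$, we find that the three
terms belonging to this set contribute to the residue a multiple of
\[
\leg{j-i}\zeta^{-\tau l}+\leg{l-j}\zeta^{-\tau i}+\leg{i-l}\zeta^{-\tau j}.
\]
This is $0$ if two of $i,j,l$ are congruent modulo $3$. Otherwise $3\mid d$,
and it equals $\pm(1+\zeta^\tau+\zeta^{2\tau})$. As $3\le d\le3M-3$, the
product of $R(u)$ with $(uq)_{M-1}$ (if $\tau=\pm1$), or with
$(u^3q^3;q^3)_{M-1}$ (if $\tau=0$), is a Laurent polynomial.

Since $1\le i+j\le2M-1$, this product is $O(u)$, $O(u^{1-2M})$ or $O(1)$ at
both $0$ and $\infty$, for $\tau=1,-1,0$ respectively. So it is a monomial. For
$\tau=1$ its coefficient is read off from the term $(i,j)=(0,1)$ at $u=0$, and
for $\tau=-1$ from the same term at $u=\infty$. For $\tau=0$, the $q$-binomial
theorem gives
\[
R(0)=\sum_{i,j=0}^M\leg{j-i}q^{-j}\gamma_i\gamma_j
=\frac{(\omega/q,\omega^2)_M-(\omega^2/q,\omega)_M}{\omega-\omega^2}.
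\]
Altogether,
\[
R(u)=-\frac{1-q^M}q\times
\begin{cases}
u/(uq)_{M-1},&\tau=1,\\
q^{2-2M}u^{1-2M}/(uq)_{M-1},&\tau=-1,\\
(\omega,\omega^2)_{M-1}/(u^3q^3;q^3)_{M-1},&\tau=0.
\end{cases}
\]
Insert this in \eqref{pre}, and use
\[
(uq)_{M-1}=(-z)^{-n}q^{-\binom{n+1}2}(1-1/z)(zq)_n(q/z)_m,
\]
its analogue for $(z^3,q^3)$, and
$(\omega,\omega^2)_{M-1}=3(\omega q,\omega^2q)_{n+m}$. The result is the
left-hand side of \eqref{seed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asw}]
Substitute \eqref{seed} in $\mathcal T[g_\tau]$. We first check that the
resulting multiple series converges absolutely. Write $(n,m)=(n_k,m_k)$ and
$d=\beta-\alpha$. Both $\alpha$ and $\beta$ are $O(1+|n|+|m|)$, and
$\alpha^2-\alpha\beta+\beta^2\ge\frac34d^2$. So a term of \eqref{seed} is at
most $C^{1+|n|+|m|}|q|^{\rho}$ in absolute value, where
\[
2\rho=d^2-\max(d-n,0)^2-\max(-d-m,0)^2.
\]
As $n+m\ge-1$, at most one of the two maxima is positive. By symmetry assume
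that the second is zero. Then $\rho\ge0$ unless $n<0$ and $d>n$. In that case
$d\le2m+1$ gives $\rho\ge2mn-\frac12n^2+n$. The forms $n^2-nm+m^2$ and
$\frac12n^2+nm+m^2$ are both positive definite, which proves the claim.

We may therefore interchange the sums and apply \eqref{kernel}. Since
\[
\prod_i\xi_i^{\nu_i}=z^{s-t}q^{(s+1)\alpha+(t+1)\beta+s+t+2},
\]
we obtain
\begin{multline*}
(z^\tau+1+z^{-\tau})(q,z^3q,z^{-3}q)_\infty\,\mathcal T[g_\tau]\\
=z^{s-t}q^{s+t+2}\sum_{\alpha+\beta\ge-1}\psi\,w^K\det\big(\xi_i^{-\nu_j}\big).
\end{multline*}
The involution $(\alpha,\beta)\mapsto(-\beta-2,-\alpha-2)$ fixes $w$, changes
the sign of $\psi$ and exchanges $\xi_1$ with $\xi_3$. Also $\psi=0$ if
$\alpha+\beta=-2$. So we may sum over all of $\Z^2$, keeping only the three
even permutations in the determinant.

For $\lambda=(\alpha,\beta-\alpha,-\beta)$ and $a=3$ we have
$\psi=\chi(\lambda)$ and $w^K=q^{E_0(\lambda)}z^{-K\lambda_2}$. By \eqref{mac},
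the cyclic permutation $x$ of $\nu$ contributes
\begin{multline*}
z^{s-t+2x_2-x_1-x_3}q^{s+t+2+x_3-x_1}(q^K;q^K)_\infty^2\\
\times\theta(z^{-K}q^{x_1-x_2},z^Kq^{x_2-x_3},q^{x_1-x_3};q^K).
\end{multline*}
By $\theta(1/y;q^K)=-y^{-1}\theta(y;q^K)$, the choices $x=(\nu_1,\nu_2,\nu_3)$,
$(\nu_3,\nu_1,\nu_2)$ and $(\nu_2,\nu_3,\nu_1)$ give the three terms of
\eqref{asw}, in that order. The estimates are locally uniform in $z$, so the
maximum principle removes the assumption $z^3\notin q^{\Z}$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The most desirable statement would give a basic hypergeometric multisum for
every rank, level and weight. We have not obtained this.
Theorem~\ref{thm:path} has no restriction on rank, level or weight, but its sum
side is combinatorial. Our hypergeometric sums cover the balanced profile for
all coprime $1<a<b$, and the Kanade--Russell range of weights for $a=3$. What
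is missing is an analogue of the unilateral identity \eqref{hlo} for the other
profiles. Lemma~\ref{lem:B} holds for all shapes, so any such analogue that
satisfies estimates like those of Lemma~\ref{lem:A} would have a multilateral
extension with product side given by $\Theta_x$.

The order of summation is part of Theorem~\ref{thm:hjo}. Our estimates do not
control vectors $n$ with large coordinates of both signs, and we do not claim
that $Z_{a,b}$ converges absolutely as a multiple series for general $a$.
Finally, Schlosser's question also mentions identities of Takigiku and
Tsuchioka, which we have not considered.

\end{document}
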